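\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
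\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\title{A short proof of Macaulayfication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius proved that every CM-quasi-excellent Noetherian scheme has a projective Macaulayfication that leaves its Cohen--Macaulay locus unchanged. His argument rests on Kawasaki's analysis of $p$-standard systems of parameters and on an $(S_2)$-ification theorem. We give a short proof that needs neither. We work with functions whose action on a module factors through a maximal Cohen--Macaulay module. Such factorizations persist on the relevant blowing ups, and this reduces the heart of the proof to the depth lemma. The resulting Macaulayfication is a single blowing up, and the argument applies to every coherent module.
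\end{abstract}

\maketitle
\tableofcontents

\section{Macaulayfication by a single blowing up}

A resolution of singularities should make a scheme regular and change nothing where it is regular already. The study of the Cohen--Macaulay counterpart of this problem goes back to Faltings \cite{Fal78}.

\begin{question}
Given a Noetherian scheme $X$, is there a proper, birational map from a Cohen--Macaulay scheme to $X$ that is an isomorphism over the Cohen--Macaulay locus $\CM(X)$?
\end{question}

\v{C}esnavi\v{c}ius \cite[Thm.~1.6]{Ces21} gave a positive answer for the following class of schemes. It contains all quasi-excellent ones and is essentially optimal, see \cite[Prop.~5.5]{Ces21}.

\begin{defn}[{\cite[Def.~1.2]{Ces21}}]\label{def-qe}
A Noetherian scheme $X$ is \emph{CM-quasi-excellent} if
\begin{enumerate}[label=(\arabic*)]
\item\label{qe-1} for each $x \in X$, the map $\Spec(\wh{\sO}_{X,x}) \to \Spec(\sO_{X,x})$ has Cohen--Macaulay fibers, and
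\item\label{qe-2} each integral closed subscheme of $X$ is Cohen--Macaulay on some dense open.
\end{enumerate}
\end{defn}

Our goal is a simpler proof of his theorem, in the following more precise form.

\begin{thm}[Theorem \ref{global}, Remark \ref{birational}]\label{main}
Let $X$ be a CM-quasi-excellent Noetherian scheme. For every coherent $\sO_X$-module $\sM$, there is a closed subscheme $Z \subset X$ with support $X \setminus \CM(\sM)$ such that the strict transform of $\sM$ on $\Bl_Z(X)$ is Cohen--Macaulay. In particular, for $\sM = \sO_X$,
\[
\pi \colon \Bl_Z(X) \to X
\]
is a birational, projective morphism from a Cohen--Macaulay scheme and is an isomorphism over $\CM(X)$.
\end{thm}

\begin{rem}
As in \cite[Thm.~5.3]{Ces21}, one may treat $X$ together with finitely many coherent modules $\sM_j$ of full support: apply Theorem \ref{main} to $\sO_X \oplus \bigoplus_j \sM_j$. Indeed, the strict transforms of the summands again have full support, and a direct sum of modules with a common support is Cohen--Macaulay at a point exactly when each summand is.
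\end{rem}

\begin{pp}[Previous work]
Faltings \cite{Fal78} and Brodmann \cite{Bro83} built Macaulayfications when the non-Cohen--Macaulay locus has dimension $\le 1$. Kawasaki \cite{Kaw00} removed this restriction for separated schemes of finite type over a ring with a dualizing complex, at the cost of modifying $\CM(X)$. His centers are the products
\begin{equation}\label{product}
(x_1)(x_1, x_2) \cdots (x_1, \dotsc, x_s)
\end{equation}
formed from $p$-standard systems of parameters, which are defined through annihilators of local cohomology; see \cite{CC17} for more on these systems. Recently, MacBrough \cite{Mac26} constructed normal Macaulayfications of reduced, separated, flat schemes of finite type over an infinite field or a discrete valuation ring of mixed characteristic.

The only earlier proof of \cite[Thm.~1.6]{Ces21} that we know is the original one. Its core is Kawasaki's theorem that blowing up \eqref{product} produces a Cohen--Macaulay module. This requires a simultaneous induction on five families of statements about colon modules \cite[3.1--3.3]{Kaw00}, based on results of Schenzel and of Goto--Yamagishi, followed by a second induction with spectral sequences of local cohomology \cite[Thm.~3.14]{Ces21}. The proof also needs an $(S_2)$-ification \cite[\S2]{Ces21}, which relies on Koll\'ar's coherence criterion, Ratliff's theorem, and formal patching. We use none of these results. Our external inputs are textbook facts about Cohen--Macaulay and Gorenstein rings, the Cohen structure theorem, and the generalities recalled in \S\ref{strict}, \S\ref{avoid}, and \S\ref{loci}.
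\end{pp}

\begin{pp}[The method]
We regard $\sM$ as a module on an ambient complete intersection, so that the $x_i$ form a regular sequence in the ambient ring. Instead of asking that $x_i$ kill local cohomology, we ask that multiplication by $x_i$ on $\sM/(x_1, \dotsc, x_{i-1})\sM$ factor through a maximal Cohen--Macaulay module. Such a factorization can simply be pulled back to the blowing up. For $s = 1$, two short exact sequences then give all that we need (Lemma \ref{key}). For larger $s$, the divisor $\{x_1 = 0\}$ on a chart of the blowing up of \eqref{product} is cut out by $x_2$ or by $tx_2$ in the affine line over a chart for $x_2, \dotsc, x_s$. This allows us to induct on $s$ (Theorem \ref{blowup}). These two steps replace Kawasaki's theorem. The $(S_2)$-ification becomes unnecessary because we separate components by a blowing up \emph{after} completing the base.

Several ideas are borrowed. The shape \eqref{product} of the center and its construction from successive hypersurfaces are Kawasaki's. Taking a multiple of the closed fiber as the first hypersurface is the idea of \cite[\S4]{Ces21}, and our Noetherian induction in \S\ref{sec-global} follows \cite[\S5]{Ces21}; compare also with \cite{Tem08}. The sequence \eqref{ses-1} is a variant of a known one for factorizations through projective modules, see \cite[Lem.~2.2]{HP97} and \cite[Rem.~2.12]{IT16}. Lemma \ref{exist}, which we prove directly, also follows from the approximation theorem of Auslander--Buchweitz \cite{AB89}.
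\end{pp}

\begin{pp}[Notation and conventions]
All rings and schemes are Noetherian. A \emph{divisor} is an effective Cartier divisor. A sequence $x_1, \dotsc, x_s$ in a ring $B$ is \emph{regular} if each $x_i$ is a nonzerodivisor in $B/(x_1, \dotsc, x_{i-1})$; we allow it to generate the unit ideal. The zero module has infinite depth and is Cohen--Macaulay. We write $\CM(\sM)$ for the set of points at which the stalk of a coherent module $\sM$ is Cohen--Macaulay. A coherent module $\sM$ on a Cohen--Macaulay scheme $W$ is \emph{maximal Cohen--Macaulay}, or \emph{MCM}, if
\[
\depth(\sM_w) \ge \dim(\sO_{W,w}) \quad \text{for every} \quad w \in W,
\]
and likewise for finite modules over rings. An MCM module is Cohen--Macaulay, but it need not have full support. Restriction of a module to a closed subscheme means pullback.
\end{pp}

\section{Cohen--Macaulay blowing ups from adapted sequences}

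In this section we prove Theorem \ref{blowup}, which produces all the Cohen--Macaulay modules that we need. We first recall the standard facts that go into it.

\begin{pp}[Depth]\label{depth}
Let $B$ be a Cohen--Macaulay ring and let $y \in B$ be a nonzerodivisor, so that $B[t]$ and $B/yB$ are Cohen--Macaulay. For the first three of the following facts, see \cite[\S1.2, \S2.1]{BH98}.
\begin{enumerate}[label=(\alph*)]
\item\label{d-a} If $F$ is MCM over $B$, then $F[t]$ is MCM over $B[t]$, the element $y$ is a nonzerodivisor on $F$, and $F/yF$ is MCM over $B/yB$.
\item\label{d-b} A finite $B/yB$-module $N$ is MCM over $B/yB$ if and only if $\depth(N_\fp) \ge \dim(B_\fp) - 1$ for every prime $\fp \subset B$.
\item\label{d-c} (The depth lemma.) For an exact sequence $0 \to N' \to N \to N'' \to 0$ of finite modules over a local ring,
\[
\depth N \ge \min(\depth N', \depth N''), \qquad \depth N' \ge \min(\depth N, \depth N'' + 1).
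\]
\item\label{d-d} If $a, b \in B$ is a regular sequence, then $a$ is a nonzerodivisor in $B/bB$. Indeed, $ar = bq$ forces $q = aq'$ for some $q'$, and then $r = bq'$.
\end{enumerate}
\end{pp}

\begin{pp}[Strict transforms]\label{strict}
Let $Z \subset X$ be a closed subscheme with ideal $\sI$, and let $b \colon \Bl_Z(X) \to X$ be its blowing up. The \emph{strict transform} $\Bl_Z(\sM)$ of a coherent $\sO_X$-module $\sM$ is the quotient of $b^*\sM$ by the sections supported on $b^{-1}(Z)$. Equivalently, it is the sheaf attached to the graded module $\bigoplus_{n \ge 0} \sI^n\sM$. We also write $\Bl_\sI$ in place of $\Bl_Z$. The graded description gives the first two of the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{s-a} Both $\Bl_Z(X)$ and $\Bl_Z(\sM)$ commute with flat base change.
\item\label{s-b} If $\sM$ is a module on a closed subscheme $X' \subset X$, then $\Bl_Z(\sM)$ is the pushforward of $\Bl_{Z \cap X'}(\sM)$ along the closed immersion $\Bl_{Z \cap X'}(X') \hookrightarrow \Bl_Z(X)$.
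\item\label{s-c} Blowing up a product $\sI\sJ$ amounts to blowing up $\sI$ and then the ideal generated by $\sJ$, see \cite[080A]{SP}. In particular, invertible factors do not affect the blowing up.
\item\label{s-d} For a closed subscheme $Z' \subset \Bl_Z(X)$, there is a closed subscheme $Z'' \subset X$ with support $Z \cup b(Z')$ such that $\Bl_{Z''}(X) \cong \Bl_{Z'}(\Bl_Z(X))$ over $X$, see \cite[080B]{SP}. Then $\Bl_{Z''}(\sM) \cong \Bl_{Z'}(\Bl_Z(\sM))$, because each is the pullback of $\sM$ modulo the sections supported over $Z''$.
\end{enumerate}
\end{pp}

\begin{defn}\label{def-adapted}
Let $M$ be a finite module over a Cohen--Macaulay ring $B$. An $x \in B$ is a \emph{CM-annihilator} of $M$ if multiplication by $x$ factors as $M \to F \to M$ for some MCM $B$-module $F$. A regular sequence $x_1, \dotsc, x_s \in B$ with $s \ge 1$ is \emph{adapted to $M$} if, with
\[
B_i := B/(x_1, \dotsc, x_i) \quad \text{and} \quad M_i := M \otimes_B B_i,
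\]
\begin{enumerate}[label=(\roman*)]
\item each $x_i$ is a CM-annihilator of the $B_{i-1}$-module $M_{i-1}$, and
\item $M_s$ is MCM over $B_s$.
\end{enumerate}
\end{defn}

The sequence is required to be regular on $B$, but not on $M$. We begin with the case $s = 1$, in which part \ref{key-b} below is what will drive the induction.

\begin{lemma}\label{key}
Let $L$ be a finite module over a Cohen--Macaulay ring $C$, let $x \in C$ be adapted to $L$, and let $T \subset L$ be the submodule of elements killed by a power of $x$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{key-a} The quotient $\ov{L} := L/T$ is MCM over $C$.
\item\label{key-b} For every nonzerodivisor $y$ of $C$ that lies in $xC$, the module $L/yL$ is MCM over $C/yC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor multiplication by $x$ as $L \xrightarrow{\alpha} F \xrightarrow{\beta} L$ with $F$ an MCM module. By adding a free summand to $F$, we make $\beta$ surjective. Since $x$ is a nonzerodivisor on $F$, we have $\alpha(T) = 0$, so
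\[
xT = 0 \quad \text{and} \quad \Ker(\alpha) = T.
\]
The kernel of $F \to L/xL$ is $\alpha(L) + \Ker(\beta)$. This sum is direct: if $\beta(\alpha(\ell)) = 0$, then $\ell \in T$, so $\alpha(\ell) = 0$. We obtain an exact sequence
\begin{equation}\label{ses-1}
0 \to \ov{L} \oplus \Ker(\beta) \to F \to L/xL \to 0.
\end{equation}
At a prime $\fp \subset C$ of height $h$, the module $F$ has depth $\ge h$ and $L/xL$ has depth $\ge h - 1$. By the depth lemma, $\ov{L}$ has depth $\ge h$ at $\fp$, which proves \ref{key-a}.

For $y$ as in \ref{key-b}, we know that $y$ kills $T$ and is a nonzerodivisor on $\ov{L}$. The snake lemma therefore gives an exact sequence
\begin{equation}\label{ses-2}
0 \to T \to L/yL \to \ov{L}/y\ov{L} \to 0,
\end{equation}
whose last term has depth $\ge h - 1$ at $\fp$ by \ref{key-a}. For $y = x$, the middle term also has depth $\ge h - 1$ at $\fp$, and hence so does $T$. Since $T$ does not depend on $y$, it follows that the middle term has depth $\ge h - 1$ at $\fp$ for every $y$. By \S\ref{depth}~\ref{d-b}, this proves \ref{key-b}.
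\end{proof}

\begin{pp}[Charts]\label{charts}
For any ring $B$ and any elements $x_1, \dotsc, x_s \in B$, we recursively define $B$-algebras that we call the \emph{charts} of $(B; x_1, \dotsc, x_s)$. If $s = 1$, the only chart is $B$. If $s \ge 2$, the charts are those of $(B'; e, x_3, \dotsc, x_s)$ for the two pairs
\begin{equation}\label{two}
(B', e) = \bigl(B[t]/(x_2 - tx_1),\ x_1\bigr) \quad \text{and} \quad (B', e) = \bigl(B[t]/(tx_2 - x_1),\ x_2\bigr).
\end{equation}
Charts are given by generators and relations, so they commute with \emph{every} base change: for a $B$-algebra $A$, the charts of $(A; x_1, \dotsc, x_s)$ are the $C \otimes_B A$ for the charts $C$ of $(B; x_1, \dotsc, x_s)$.

Set $u := 1$ for the first pair in \eqref{two} and $u := t$ for the second. In both cases, $(x_1, x_2)B' = eB'$ and
\begin{equation}\label{mod-x1}
B'/x_1B' = (B/x_1B)[t]/(ux_2), \quad \text{and in this ring} \quad e = x_2.
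\end{equation}
(For the first pair, the last equality holds because both sides vanish.)
\end{pp}

\begin{lemma}\label{chart-lemma}
Let $x_1, \dotsc, x_s$ be a regular sequence in a Cohen--Macaulay ring $B$, and set $I := \prod_{i=1}^s (x_1, \dotsc, x_i)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{c-a} The spectra of the charts of $(B; x_1, \dotsc, x_s)$ form an open cover of $\Bl_I(\Spec B)$.
\item\label{c-b} Every chart $C$ is Cohen--Macaulay, and $F \otimes_B C$ is MCM over $C$ whenever $F$ is MCM over $B$.
\item\label{c-c} The element $x_1$ is a nonzerodivisor in every chart $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{c-c} follows from \ref{c-a}, because $x_1C$ contains the invertible ideal $IC$. We prove \ref{c-a} and \ref{c-b} by induction on $s$, the case $s = 1$ being clear. Let $B' = B[t]/(f)$ and $e$ be as in \eqref{two}.

The leading or the constant coefficient of $f$ is $-x_1$, so $f$ is a nonzerodivisor in $B[t]$. By \S\ref{depth}~\ref{d-a}, the ring $B'$ is Cohen--Macaulay and $F \otimes_B B'$ is MCM over it. Since $f \equiv ux_2$ modulo $x_1$, the sequence $x_1, f$ is regular in $B[t]$. By \S\ref{depth}~\ref{d-d}, the element $x_1$, and hence also its factor $e$, is a nonzerodivisor in $B'$. As $B'/eB' = (B/(x_1, x_2))[t]$, the sequence $e, x_3, \dotsc, x_s$ is regular in $B'$. The inductive hypothesis for this sequence gives \ref{c-b}.

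The ring $B'$ embeds into $B'[\frac1e] = B[\frac1e]$ with image $B[\frac{x_1}{e}, \frac{x_2}{e}]$. Thus, the two schemes $\Spec(B')$ form the standard affine cover of the blowing up of $(x_1, x_2)$. This ideal is a factor of $I$, and
\[
IB' = x_1 I' \quad \text{with} \quad I' := (e)(e, x_3) \cdots (e, x_3, \dotsc, x_s).
\]
By \S\ref{strict}~\ref{s-c}, the two schemes $\Bl_{I'}(\Spec B')$ form an open cover of $\Bl_I(\Spec B)$, so the inductive hypothesis also gives \ref{c-a}.
\end{proof}

\begin{thm}\label{blowup}
Let $M$ be a finite module over a Cohen--Macaulay ring $B$, let $x_1, \dotsc, x_s$ be adapted to $M$, and set $I := \prod_{i=1}^s (x_1, \dotsc, x_i)$. For every chart $C$ of $(B; x_1, \dotsc, x_s)$, the one-term sequence $x_1 \in C$ is adapted to $M \otimes_B C$. Consequently,
\[
\Bl_I(M) \quad \text{is an MCM module on the Cohen--Macaulay scheme} \quad \Bl_I(\Spec B).
\]
\end{thm}

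\begin{proof}
Set $L := M \otimes_B C$. Since $x_1^s \in I \subset (x_1)$, the restriction of $\Bl_I(M)$ to $\Spec(C)$ is the quotient of $L$ by its $x_1$-power torsion. Thus, the second assertion follows from the first by Lemmas \ref{key}~\ref{key-a} and \ref{chart-lemma}.

By Lemma \ref{chart-lemma}, the element $x_1$ is a nonzerodivisor in the Cohen--Macaulay ring $C$, and a factorization of $x_1 \colon M \to M$ through an MCM module remains one after applying $- \otimes_B C$. It remains to show that
\[
L/x_1L \quad \text{is MCM over} \quad C/x_1C.
\]
For $s = 1$, this is assumed, so we let $s \ge 2$ and induct, with the notation of Definition \ref{def-adapted}.

The ring $C$ is a chart of $(B'; e, x_3, \dotsc, x_s)$ for one of the pairs \eqref{two}. By base change along $B' \to B'/x_1B'$ and \eqref{mod-x1}, the ring $C/x_1C$ is a chart of $(B_1[t]/(ux_2); x_2, \dotsc, x_s)$. By base change along $B_1 \to B_1[t]/(ux_2)$, there is then a chart $C_1$ of $(B_1; x_2, \dotsc, x_s)$ such that
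\[
C/x_1C \cong C_1[t]/(ux_2) \quad \text{as $B_1$-algebras.}
\]
With $L_1 := M_1 \otimes_{B_1} C_1$, this gives
\[
L/x_1L \cong L_1[t]/ux_2L_1[t].
\]
The sequence $x_2, \dotsc, x_s \in B_1$ is adapted to $M_1$, so, by induction, $x_2 \in C_1$ is adapted to $L_1$. By \S\ref{depth}~\ref{d-a}, the element $x_2 \in C_1[t]$ is then adapted to $L_1[t]$. Since $u$ is $1$ or $t$, the multiple $y := ux_2$ is a nonzerodivisor in $C_1[t]$. Lemma \ref{key}~\ref{key-b} now shows that $L_1[t]/yL_1[t]$ is MCM over $C_1[t]/(y)$, as required.
\end{proof}

\section{Macaulayfication over a complete local base}

We now treat a projective scheme over a complete local ring and a module that is Cohen--Macaulay away from the closed fiber. We construct adapted sequences on Gorenstein schemes in Proposition \ref{gorenstein} and reduce to that case in Proposition \ref{local}. The CM-annihilators come from the following lemma.

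\begin{lemma}\label{exist}
Let $M$ be a finite module over a Gorenstein ring $B$ of finite dimension. If $x \in B$ is such that $M[\frac1x]$ is MCM over $B[\frac1x]$, then $x^n$ is a CM-annihilator of $M$ for every large $n$.
\end{lemma}

\begin{proof}
Set $N := M[\frac1x]$, write $(-)^*$ for $\Hom_{B[1/x]}(-, B[\frac1x])$, and fix a $d \ge \max(1, \dim B)$. Since $N$ is MCM over a Gorenstein ring, $N \cong N^{**}$ and $\Ext^j_{B[1/x]}(N^*, B[\frac1x]) = 0$ for $j > 0$, see \cite[3.3.10]{BH98}. By dualizing a resolution of $N^*$ by finite free modules and truncating, we get an exact sequence
\[
0 \to N \to P_{d-1} \to \dotsb \to P_0 \to Q[\tfrac1x] \to 0,
\]
in which the $P_j$ are finite free over $B[\frac1x]$ and $Q$ is some finite $B$-module. Let $F$ be a $d$-th syzygy of $Q$ in a resolution by finite free $B$-modules. By the depth lemma, $F$ is MCM. By Schanuel's lemma, after we add a finite free module to $F$, the module $M[\frac1x]$ is a direct summand of $F[\frac1x]$.

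Clearing denominators in the inclusion and the projection gives maps $\alpha \colon M \to F$ and $\beta \colon F \to M$ such that $\beta\alpha - x^m$ vanishes on $M[\frac1x]$ for some $m$. As $M$ is finite, $\beta \circ (x^k\alpha) = x^{m+k}$ for every large $k$.
\end{proof}

\begin{pp}[Hypersurfaces]\label{avoid}
Let $P$ be a closed subscheme of a projective space over a ring. A \emph{hypersurface} in $P$ is the zero scheme of a homogeneous polynomial of positive degree. Given a closed subscheme $S \subset P$ and finitely many points of $P \setminus S$, homogeneous prime avoidance \cite[00JS]{SP} supplies a hypersurface that contains $S$ as a subscheme and misses these points. If a hypersurface misses the generic points of a Cohen--Macaulay closed subscheme of $P$, then it cuts out a divisor there.
\end{pp}

\begin{prop}\label{gorenstein}
Let $W$ be a Gorenstein scheme that is projective over a local ring, let $D \subset W$ be a divisor, and let $\sM$ be a coherent $\sO_W$-module that is MCM on $W \setminus D$. There is a closed subscheme $Z \subset W$ supported in $D$ such that $\Bl_Z(\sM)$ is Cohen--Macaulay.
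\end{prop}

\begin{proof}
Fix a projective embedding of $W$ and a finite affine open cover that trivializes $\sO(1)$ and $\sO(D)$. We construct ideals $\sJ_1, \sJ_2, \dotsc \subset \sO_W$, principal on each member of the cover, such that the zero scheme $W_i$ of $\sJ_1 + \dotsb + \sJ_i$ is a divisor in $W_{i-1}$, where $W_0 := W$. In particular, each $W_i$ will be Gorenstein and of finite dimension.

Given $W_{i-1}$, we first choose a closed subscheme $D_i \subset W$, principal on each member of the cover, such that $D_i \cap W_{i-1}$ is a divisor in $W_{i-1}$ away from which $\sM|_{W_{i-1}}$ is MCM. For $i = 1$, we take $D_1 := D$. For $i > 1$, we note that, by \cite[3.5.11]{BH98}, the locus where $\sM|_{W_{i-1}}$ is not MCM is the union of the supports of the coherent modules
\[
\mathscr{E}xt^j_{\sO_{W_{i-1}}}(\sM|_{W_{i-1}}, \sO_{W_{i-1}}) \quad \text{for} \quad 1 \le j \le \dim(W).
\]
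This locus is closed, and it contains no generic point of $W_{i-1}$ because every finite module over an Artinian ring is MCM. We let $D_i$ be a hypersurface that contains it and misses these generic points.

Now let $\sJ_i$ be the $n$-th power of the ideal of $D_i$. By Lemma \ref{exist}, we may choose $n \ge 1$ so that, on each member of the cover, a generator of $\sJ_i$ is a CM-annihilator of the $\sO_{W_{i-1}}$-module $\sM|_{W_{i-1}}$.

We stop at the first $s \ge 1$ for which $\sM|_{W_s}$ is MCM on $W_s$. The dimension drops at each step, so this happens at the latest when $\dim(W_s) \le 0$. On each member of the cover, generators of $\sJ_1, \dotsc, \sJ_s$ form a sequence adapted to $\sM$. By Theorem \ref{blowup}, the zero scheme $Z$ of
\[
\textstyle\prod_{i=1}^s (\sJ_1 + \dotsb + \sJ_i)
\]
makes $\Bl_Z(\sM)$ Cohen--Macaulay. This product contains $\sJ_1^s$, so $Z$ is supported in $D$.
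\end{proof}

\begin{prop}\label{local}
Let $(R, \fm)$ be a complete local ring, let $Y$ be a projective $R$-scheme with closed fiber $Y_0$, and let $\sM$ be a coherent $\sO_Y$-module that is Cohen--Macaulay on $Y \setminus Y_0$. There is a closed subscheme $Z \subset Y$ supported in $Y_0$ such that $\Bl_Z(\sM)$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
By \S\ref{strict}~\ref{s-b}, we may replace $Y$ by the zero scheme of the annihilator of $\sM$, so that $\sM$ has full support. By \S\ref{strict}~\ref{s-d}, we may also replace $Y$ by a blowing up with center supported in $Y_0$, and $\sM$ by its strict transform.

\emph{Step 1: separating the components.} Let $V_1, \dotsc, V_r$ be the connected components of $Y \setminus Y_0$, and let $\sI_a$ be the ideal of the reduced closure of $V_a$. We blow up
\[
\textstyle \fm\sO_Y \cdot \prod_{a < b} (\sI_a + \sI_b),
\]
whose zero locus is $Y_0$. On the blowing up, each of the factors generates an invertible ideal. In particular, the closed fiber becomes a divisor, so its complement $\bigsqcup_a V_a$ is dense and the strict transform of $\sM$ has full support.

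Fix $a < b$. Near any point of the blowing up, the invertible ideal generated by $\sI_a + \sI_b$ is generated by one of the two summands, say by $\sI_a$. This ideal is trivial away from the closed fiber and vanishes at every point of $V_a$, so the neighborhood in question misses $V_a$. Hence the closures of the $V_a$ become pairwise disjoint, and so they are the connected components of the blowing up. We treat these one at a time, and may thus assume that $\sM$ has full support, $Y_0$ is a divisor, and $Y \setminus Y_0$ is nonempty and connected.

\emph{Step 2: embedding into a regular scheme.} By the Cohen structure theorem, $R$ is a quotient of a regular local ring $(A, \fn)$, so $Y$ is closed in some $\mathbb{P}^N_A$. Since $\fn\sO_Y$ is invertible, this embedding lifts to a closed immersion
\[
Y \hookrightarrow P := \mathbb{P}^N_A \times_{\Spec A} \Bl_\fn(\Spec A).
\]
The scheme $P$ is regular and projective over $A$, its closed fiber $D$ is a divisor, and $D \cap Y = Y_0$.

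For $y \in Y \setminus D$, the stalk $\sM_y$ is a Cohen--Macaulay module over the regular ring $\sO_{P,y}$. By \cite[2.1.2, 2.1.4]{BH98}, all irreducible components of $Y$ through $y$ then have codimension $\dim(\sO_{P,y}) - \dim(\sM_y)$ in $P$. As $Y \setminus D$ is connected and dense in $Y$, all irreducible components of $Y$ have the same codimension $c$ in $P$, and
\begin{equation}\label{codim}
\depth(\sM_y) = \dim(\sO_{P,y}) - c \quad \text{for} \quad y \in Y \setminus D.
\end{equation}
In particular, the points of $Y$ have codimension $\ge c$ in $P$, and those of $Y \cap D$ have codimension $\ge c + 1$.

\emph{Step 3: cutting down to a complete intersection.} We construct closed subschemes
\[
P = P_0 \supset P_1 \supset \dotsb \supset P_c \supset Y
\]
such that each $P_{i+1}$ is a divisor in $P_i$ and each $D \cap P_i$ is a divisor in $P_i$. Suppose that $P_i$ is given and $i < c$. Both $P_i$ and $D \cap P_i$ are Cohen--Macaulay, and their generic points have codimension $i$ and $i + 1$ in $P$, respectively. By Step 2, none of these points lies on $Y$. We let $P_{i+1}$ be the intersection of $P_i$ with a hypersurface that contains $Y$ and misses them all. This hypersurface cuts out a divisor in both $P_i$ and $D \cap P_i$, so $D \cap P_{i+1}$ is a divisor in $P_{i+1}$ by \S\ref{depth}~\ref{d-d}.

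The scheme $W := P_c$ is Gorenstein, and $\dim(\sO_{W,w}) = \dim(\sO_{P,w}) - c$ for $w \in W$. By \eqref{codim}, the pushforward of $\sM$ to $W$ is MCM away from the divisor $D \cap W$. Proposition \ref{gorenstein} supplies a center in $W$, and by \S\ref{strict}~\ref{s-b} its intersection with $Y$ is the desired $Z$.
\end{proof}

\section{Macaulayfication in general}\label{sec-global}

It remains to pass from Proposition \ref{local} to Theorem \ref{main} by Noetherian induction. This is the only place where CM-quasi-excellence is used, through the following standard facts.

\begin{pp}[Cohen--Macaulay loci]\label{loci}
Let $Y$ be a scheme of finite type over a CM-quasi-excellent scheme $X$, and let $\sN$ be a coherent $\sO_Y$-module.
\begin{enumerate}[label=(\alph*)]
\item\label{l-a} \emph{The set $\CM(\sN)$ is open.} By \cite[6.11.8]{EGAIV2}, this holds on every scheme that satisfies Definition \ref{def-qe}~\ref{qe-2}. That condition passes from $X$ to $Y$: an integral closed subscheme of $Y$ dominates an integral closed $X' \subset X$, and so has a dense open that is finite and flat over an open of some $\mathbb{A}^r_{X'}$.
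\item\label{l-b} \emph{For a local ring $R$ of $X$, the pullback $\sN_{\wh{R}}$ is Cohen--Macaulay at a point of $Y_{\wh{R}}$ if and only if $\sN$ is Cohen--Macaulay at the image of this point.} The fibers of the flat map $Y_{\wh{R}} \to Y_R$ arise from formal fibers of $R$ by finitely generated field extensions. They are Cohen--Macaulay by Definition \ref{def-qe}~\ref{qe-1} and \cite[2.1.10]{BH98}, so \cite[2.1.7]{BH98} gives the claim.
\end{enumerate}
\end{pp}

\begin{thm}\label{global}
For a coherent module $\sM$ on a CM-quasi-excellent Noetherian scheme $X$, there is a closed subscheme $Z \subset X$ disjoint from $\CM(\sM)$ such that $\Bl_Z(\sM)$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
For a closed subscheme $Z \subset X$ disjoint from $\CM(\sM)$, for instance $Z = \emptyset$, let $T(Z) \subset X$ be the image of the locus where $\Bl_Z(\sM)$ is not Cohen--Macaulay. It is disjoint from $\CM(\sM)$, and it is closed by \S\ref{loci}~\ref{l-a} and the properness of the blowing up. Since $X$ is Noetherian, we may choose $Z$ with $T(Z)$ minimal. We claim that $T(Z)$ is empty.

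Otherwise, let $x$ be the generic point of an irreducible component of $T(Z)$, let $(R, \fm)$ be the local ring of $X$ at $x$, and set
\[
Y := \Bl_Z(X) \quad \text{and} \quad \sN := \Bl_Z(\sM).
\]
The only point of $\Spec(R)$ that lies in $T(Z)$ is the closed one. By \S\ref{loci}~\ref{l-b}, the module $\sN_{\wh{R}}$ on the projective $\wh{R}$-scheme $Y_{\wh{R}}$ is therefore Cohen--Macaulay away from the closed fiber. Proposition \ref{local} gives an $n > 0$ and a closed subscheme
\[
Z_1 \subset Y_{\wh{R}/\fm^n\wh{R}} = Y_{R/\fm^n} \quad \text{such that} \quad \Bl_{Z_1}(\sN_{\wh{R}}) \quad \text{is Cohen--Macaulay.}
\]
Let $Z' \subset Y$ be the schematic image of $Z_1$. It lies over $\ov{\{x\}} \subset T(Z)$. Schematic images of quasi-compact maps commute with flat base change \cite[081I]{SP}, so $Z'_R = Z_1$, and hence also $Z'_{\wh{R}} = Z_1$. By \S\ref{strict}~\ref{s-a} and \S\ref{loci}~\ref{l-b}, the module $\Bl_{Z'}(\sN)$ is Cohen--Macaulay at every point above $x$. It is also Cohen--Macaulay over $X \setminus T(Z)$, where it agrees with $\sN$.

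By \S\ref{strict}~\ref{s-d}, we have $\Bl_{Z'}(\sN) \cong \Bl_{Z''}(\sM)$ for a closed subscheme $Z'' \subset X$ supported in $Z \cup T(Z)$, and so disjoint from $\CM(\sM)$. Then $T(Z'') \subset T(Z) \setminus \{x\}$, which contradicts the choice of $Z$.
\end{proof}

\begin{rem}\label{birational}
The remaining assertions of Theorem \ref{main} follow. The blowing up changes nothing over $X \setminus Z$, so the support of $Z$ is exactly $X \setminus \CM(\sM)$. For $\sM = \sO_X$, the strict transform is the structure sheaf of $\Bl_Z(X)$, so this scheme is Cohen--Macaulay. As the blowing up of a coherent ideal, $\pi \colon \Bl_Z(X) \to X$ is projective, and it is an isomorphism over $X \setminus Z = \CM(X)$. This open is dense in $X$ because Artinian local rings are Cohen--Macaulay. Its preimage is dense in $\Bl_Z(X)$ because it is the complement of a divisor. Thus, $\pi$ is birational.
\end{rem}

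\end{document}
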